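\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\proof{\noindent{\bf Proof:\quad}}
\def\qed{\hfill$\Box$\medskip}
\def\frkt{{\mathfrak t}}
\def\bfd{{\bf d}}
\def\FF{{\mathbb F}}
\def\Res{\mathop{\rm Res}}

\title{\bf Transitive factorisations into cycles, hypertrees,\\ and a conjecture of Goulden and Jackson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goulden and Jackson conjectured a form for the generating series for minimal transitive factorisations into $k$-cycles of permutations with $m$ cycles, and proved it for $m\le3$. We determine this series for every $m$, as a finite sum over hypertrees, and we allow the factors to have different lengths. We deduce that the conjecture is true if and only if $k=2$ or $m\le3$.

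We then prove a corrected form of the conjecture, in every genus and with the best possible degree bound. The results also establish a rationality conjecture of Goulden and Jackson, and a conjecture of Berkolaiko and Irving. The method is to write the Murnaghan--Nakayama rule as an iterated residue, in which transitivity becomes the connectedness of a hypergraph.
\end{abstract}

\section{Introduction}

\subsection{Background}
A connected branched covering of the sphere is described by a transitive factorisation of the permutation of the sheets at infinity. Hurwitz~\cite{Hur} gave the number of such factorisations when the factors are transpositions and the covering surface is a sphere (see~\cite{GJ97} for a proof). Goulden and Jackson~\cite{GJ} asked what happens when the factors are $k$-cycles. They solved the problem for coverings with at most three poles, and conjectured the shape of the answer in general.

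We give a formula for any number of poles and use it to decide their conjecture in every case. We also find the statement that should replace it, and prove this for covering surfaces of any genus.

\subsection{Transitive factorisations into cycles}
Let $\alpha=(\alpha_1,\ldots,\alpha_m)$ be a list of positive integers with sum $n$, and fix $\pi\in\mathfrak S_n$ with these cycle lengths. A {\em cycle factorisation} of $\pi$ is a sequence $(\sigma_1,\ldots,\sigma_b)$ of cycles, of lengths $k_1,\ldots,k_b\ge2$, whose product is $\pi$. It is {\em transitive} if the factors generate a transitive group. In that case
\begin{equation}\label{RH}
\sum_{j=1}^b(k_j-1)=n+m-2+2g
\end{equation}
for an integer $g\ge0$, the {\em genus}. Those of genus $0$ are called {\em minimal}.

Let $C_g(\alpha)$ be the sum of $q_{k_1}\cdots q_{k_b}/b!$ over the transitive cycle factorisations of $\pi$ of genus $g$, and put
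$$\Psi_{g,m}=\sum_{\alpha_1,\ldots,\alpha_m\ge1}C_g(\alpha)\,\frac{x_1^{\alpha_1}\cdots x_m^{\alpha_m}}{\alpha_1\cdots\alpha_m}.$$
The weights $q_k$ lie in a field $\FF$ of characteristic $0$, and may be indeterminates. Each coefficient involves only finitely many of them, so we assume that $Q(y)=\sum_{k\ge2}q_ky^{k-1}$ is a polynomial, of degree $r\ge1$. Define the power series $w=w(x)$ and the polynomial $T$ by
$$w=xe^{Q(w)},\qquad T(y)=1-yQ'(y).$$
We write $w_i=w(x_i)$, $Q_i=Q(w_i)$, $T_i=T(w_i)$ and
$$D_i=x_i\frac{\partial}{\partial x_i}=\frac{w_i}{T_i}\frac{\partial}{\partial w_i},\qquad D=\sum_{i=1}^mD_i,\qquad \xi=\prod_{i=1}^mD_iw_i=\prod_{i=1}^m\frac{w_i}{T_i}.$$
The operators $D_i$ and $D$ are invertible on power series divisible by $x_1\cdots x_m$. For $Q(y)=y^{k-1}$, the series $\Psi_{0,m}$ is the series $P_k^{(m)}$ of~\cite{GJ}.

\subsection{The conjecture and earlier results}

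\begin{conjecture}[Goulden and Jackson~\cite{GJ}]\label{Conj}
For $k\ge2$ and $m\ge1$ there is a symmetric polynomial $S$ such that $D^{3-m}P_k^{(m)}=S(w_1,\ldots,w_m)\,\xi$.
\end{conjecture}

This is proved in~\cite{GJ} for $m\le3$, and for $k=2$, where Hurwitz's formula says that $S=1$. Section~5 of that paper also conjectures that, for $m\ge3$, $P_k^{(m)}$ is rational in the $w_i$ with the denominator that Conjecture~\ref{Conj} predicts, namely $(T_1\cdots T_m)^{2m-5}$.

For general $Q$, the case $m=1$ is due to Springer~\cite{Spr} and the case $m=2$ to Irving~\cite{Irv}. Berkolaiko and Irving~\cite[Section 2.3]{BI} conjectured a formula for $m=3$. We know of no earlier formula for $P_k^{(m)}$ with $k\ge3$ and $m\ge4$.

\subsection{The results}
A {\em hypergraph} on $\{1,\ldots,m\}$ is a set of subsets, called edges, each of size at least $2$. If it is connected then $\sum_e(|e|-1)\ge m-1$, and it is a {\em hypertree} when equality holds. In a hypertree $\frkt$, let $d_i$ be the number of edges containing $i$. The vertex $i$ is a {\em leaf} if $d_i=1$, and $I=I(\frkt)$ is the set of vertices with $d_i\ge2$.

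Let $h_s$ be the complete symmetric polynomial, with $h_s=0$ for $s<0$. For an edge $e$ put
\begin{equation}\label{Wdef}
W_e=(-1)^{|e|-1}\sum_{k\ge2}q_k\,k^{|e|-2}\,h_{k+1-|e|}(w_i:i\in e)+
\begin{cases}\log(w_i-w_j)&\mbox{if }e=\{i,j\},\\ 0&\mbox{if }|e|\ge3.\end{cases}
\end{equation}
The logarithm will only occur differentiated. We write $\partial_i=\partial/\partial w_i$ and $\partial_A=\prod_{i\in A}\partial_i$.

\begin{theorem}\label{Ttree}
For $m\ge3$,
\begin{equation}\label{tree}
\Psi_{0,m}=\sum_{\frkt}\ \prod_{i\in I}D_i^{d_i-2}\left(\prod_{i\in I}\frac{w_i}{T_i}\ \prod_{e\in\frkt}\partial_{e\cap I}W_e\right),
\end{equation}
where the sum is over all hypertrees on $\{1,\ldots,m\}$.
\end{theorem}

The case $m=3$ is the conjecture of Berkolaiko and Irving.

\begin{corollary}\label{CBI}
$\displaystyle\Psi_{0,3}=w_1w_2w_3\sum_{i=1}^3\frac1{T_i}\prod_{j\ne i}\frac{Q_i-Q_j}{(w_i-w_j)^2}.$
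\end{corollary}

The next result settles Conjecture~\ref{Conj}.

\begin{theorem}\label{Tconj}
Conjecture~\ref{Conj} holds for the pair $(k,m)$ if and only if $k=2$ or $m\le3$. In every other case, $D^{3-m}P_k^{(m)}$ is not even a rational function of $w_1,\ldots,w_m$.
\end{theorem}

The conjecture says that $P_k^{(m)}=(D_1+\cdots+D_m)^{m-3}(S\xi)$. It becomes true if the operator is expanded and each monomial in the $D_i$ is given its own polynomial. In that form it extends to all $Q$ and all genera. We write $D^{\bfd}=D_1^{d_1}\cdots D_m^{d_m}$ and $|\bfd|=d_1+\cdots+d_m$ for $\bfd\in\mathbb Z_{\ge0}^m$.

\begin{theorem}\label{Tstruct}
If $2g-2+m>0$, then there are polynomials $S_{\bfd}\in\FF[w_1,\ldots,w_m]$ such that
$$\Psi_{g,m}=\sum_{|\bfd|=3g-3+m}D^{\bfd}(S_{\bfd}\,\xi).$$
In particular, $(T_1\cdots T_m)^{6g-5+2m}\,\Psi_{g,m}$ is a polynomial in $w_1,\ldots,w_m$. At each simple zero of $T$, the pole of $\Psi_{g,m}$ in $w_1$ has order exactly $6g-5+2m$.
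\end{theorem}

The case $g=0$ proves the rationality conjecture of~\cite{GJ}. The last assertion shows that the degree $3g-3+m$ cannot be lowered. An explicit finite formula in every genus is given in Theorem~\ref{Tall}. For the numbers themselves we obtain the following.

\begin{corollary}\label{Cpoly}
Let $2g-2+m>0$, let $b=(n+m-2+2g)/(k-1)$ be an integer, and put $j_i=\lfloor(\alpha_i-1)/(k-1)\rfloor$. The number of transitive factorisations of $\pi$ into $b$ cycles of length $k$ is
$$b!\,L(\alpha_1,\ldots,\alpha_m)\prod_{i=1}^m\frac{\alpha_i^{j_i+1}}{j_i!},$$
where $L$ is a Laurent polynomial of total degree at most $3g-3+m$ that depends only on $k$, $g$, $m$ and the residues of the $\alpha_i$ modulo $k-1$.
\end{corollary}

\subsection{Completed cycles}
For $k=2$, the polynomiality in Corollary~\ref{Cpoly} is known from the ELSV formula~\cite{ELSV}. For larger $k$, much is known when the $k$-cycles are replaced by the {\em completed} cycles of~\cite{OP}. Kramer, Lewa\'nski, Popolitov and Shadrin~\cite{KLPS} proved quasi-polynomiality for these. Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS,BDKS2} gave closed formulas, as sums over connected graphs, for Hurwitz numbers whose character weight is a product over the cells of a Young diagram.

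Ordinary $k$-cycles do not have a weight of this kind, and the two counts differ already in genus $0$. The central character of the $3$-cycles, for example, is the sum of the squares of the contents minus $\binom n2$, and this is not additive over cells. Such non-additive terms produce the polynomial parts of the edge weights in~(\ref{Wdef}), and edges with more than two vertices.

From~\cite{BDKS} we take the strategy of summing over connected graphs and then passing to the variables $w_i$. Our residue formula is modelled on Frobenius' formula for the character of a cycle~\cite[I.7, Ex.~7]{Mac} and on its extension to several cycles by Rattan and \'Sniady~\cite{RS}. Those formulas remove border strips, and we also add them. The proofs below use only standard character theory and Lagrange inversion.

The residue formula is derived in Section~2 and graded by genus in Section~3. The theorems are proved in Section~4, and Section~5 gives a small explicit counterexample.

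\section{A residue formula}
In Sections 2 and 3 the $q_k$ are indeterminates. The final identities may be specialised. For an integer $a\ge0$ let
$$(y)_a=\prod_{j=1}^a\Big(y+\big(j-\tfrac{a+1}2\big)\hbar\Big),\qquad (y)_{-a}=1/(y)_a.$$
The parameter $\hbar$ will record the genus later. {\em In this section $\hbar=1$}, and $[y^{-1}]$ refers to the expansion at $y=\infty$.

Let $s_\lambda$ be the Schur function, $p_a$ the power sum, and $H(\lambda)$ the product of the hook lengths of $\lambda$. Let $J_a$ be multiplication by $p_a$ if $a>0$, and $|a|\,\partial/\partial p_{|a|}$ if $a<0$. Encode $\lambda$ by the set $\{\lambda_i-i+\frac12:i\ge1\}$, and put
$$\phi_\lambda(t)=\prod_{i\ge1}\frac{t-\lambda_i+i-\frac12}{t+i-\frac12}.$$
An {\em $a$-move with centre $y$} replaces an element $y-a/2$ of this set by a non-element $y+a/2$. Its sign $\varepsilon$ is $-1$ to the power of the number of elements passed over. The Murnaghan--Nakayama rule~\cite[I.3, Ex.~11]{Mac} and its adjoint state that $J_as_\mu=\sum\varepsilon s_\lambda$, summed over the $a$-moves $\mu\to\lambda$.

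Such a move multiplies $\phi_\mu(t)$ by $(t-y-a/2)/(t-y+a/2)$. Hence, if $\lambda$ is reached from the empty partition by $a_i$-moves with centres $y_i$, then
\begin{equation}\label{ratio}
\frac{\phi_\lambda(y+a/2)}{\phi_\lambda(y-a/2)}=\prod_i\left(1+\frac{aa_i}{(y-y_i)^2-(a+a_i)^2/4}\right).
\end{equation}

\begin{lemma}\label{Lmove}
For a partition $\mu$, an integer $a\ne0$ and a polynomial $f$,
$$\sum_{\mu\to\lambda}\varepsilon\,\frac{H(\mu)}{H(\lambda)}\,f(\mbox{\rm centre})=[y^{-1}]\,\frac{f(y)}{a\,(y)_a}\,\frac{\phi_\mu(y+a/2)}{\phi_\mu(y-a/2)},$$
where the sum is over the $a$-moves from $\mu$.
\end{lemma}
\proof Take $N$ at least $|a|$ plus the number of parts of $\mu$, and put $l_i=\mu_i+N-i$ for $i\le N$. Then $1/H(\mu)=\prod_{i<j}(l_i-l_j)/\prod_il_i!$. With $l=y-a/2+N-\frac12$, the function on the right hand side is
$$\frac{f(y)}a\,\frac{\Gamma(l+1)}{\Gamma(l+a+1)}\prod_{i=1}^N\frac{l+a-l_i}{l-l_i}.$$
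If $a<0$ the quotient of gamma functions is a polynomial. If $a>0$ its poles $-1,\ldots,-a$ are cancelled by the product, since $0,\ldots,a-1$ are among the $l_i$. So the required coefficient is the sum of the residues at the points $l=l_i$. The residue at $l_i$ is the value of $f$ there, multiplied by
$$\frac{l_i!}{(l_i+a)!}\prod_{j\ne i}\frac{l_i+a-l_j}{l_i-l_j}.$$
This is zero if $l_i+a$ is negative or equals some $l_j$. Otherwise it is $\varepsilon H(\mu)/H(\lambda)$ for the move that replaces $l_i$ by $l_i+a$. \qed

For $\lambda\vdash n$, let $f_k(\lambda)$ be the scalar by which the sum of all $k$-cycles of $\mathfrak S_n$ acts in the irreducible representation $\lambda$. For $n\ge k$ we have $kf_k(\lambda)=H(\lambda)\chi^\lambda_{(k,1^{n-k})}/(n-k)!$. This is the left hand side of Lemma~\ref{Lmove} for the $(-k)$-moves from $\lambda$, with $f=1$. For $n<k$ both quantities vanish. We thus recover Frobenius' formula
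\begin{equation}\label{frob}
f_k(\lambda)=-\frac1{k^2}\,[z^{-1}]\,(z)_k\,\frac{\phi_\lambda(z-k/2)}{\phi_\lambda(z+k/2)}.
\end{equation}

For nonempty $e\subseteq\{1,\ldots,m\}$ define the polynomial
\begin{equation}\label{Vdef}
V_e=\sum_{k\ge2}\frac{(-1)^{|e|-1}q_k}{k^2\hbar^2}\,[z^{-1}]\,(z)_k\prod_{i\in e}\frac{k\hbar^2a_i}{(z-y_i)^2-\hbar^2(a_i-k)^2/4}.
\end{equation}
Substituting~(\ref{ratio}) in~(\ref{frob}) and expanding the product gives
\begin{equation}\label{cluster}
\sum_kq_kf_k(\lambda)=\sum_{e\ne\emptyset}V_e
\end{equation}
whenever $\lambda$ is reached from the empty partition by $a_i$-moves with centres $y_i$, $1\le i\le m$. For $|e|\ge2$ put $U_e=K_e\exp(V_e)-1$, where
$$K_{\{i,j\}}=1+\frac{\hbar^2a_ia_j}{(y_i-y_j)^2-\hbar^2(a_i+a_j)^2/4},\qquad K_e=1\quad\mbox{if }|e|\ge3.$$
Let $\Res$ denote the operation of applying $[y_m^{-1}]$, then $[y_{m-1}^{-1}]$, and so on, to the coefficient of each monomial in the $q_k$.

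We extend the counting function to lists of nonzero integers. Put $C(\alpha)=\sum_gC_g(\alpha)$ if every $\alpha_i$ is positive, $C(a,-a)=a$ for $a>0$, and $C(\alpha)=0$ otherwise.

\begin{proposition}\label{Pres}
Let $\alpha_1,\ldots,\alpha_m$ be nonzero integers, and set $a_i=\alpha_i$. Then
$$C(\alpha)=\Res\ \prod_{i=1}^m\frac{\exp(V_{\{i\}})}{\alpha_i\,(y_i)_{\alpha_i}}\ \sum_G\prod_{e\in G}U_e,$$
where the sum is over the connected hypergraphs on $\{1,\ldots,m\}$.
\end{proposition}
\proof Define a linear functional on symmetric functions by $\Lambda(s_\lambda)=\exp(\sum_kq_kf_k(\lambda))/H(\lambda)$. We evaluate $M=\Lambda(J_{\alpha_m}\cdots J_{\alpha_1}1)$ in two ways.

Suppose first that every $\alpha_i$ is positive. Then $M=\sum_\lambda\chi^\lambda_\alpha\,\Lambda(s_\lambda)$ is the coefficient of $\pi$ in the exponential of $\sum_kq_k\cdot(\mbox{sum of the $k$-cycles})$. So $M$ is the weighted count of all cycle factorisations of $\pi$. Each orbit of the group generated by the factors is a union of cycles of $\pi$, and each factor acts within one orbit. Therefore
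\begin{equation}\label{expf}
M=\sum_{\mathcal P}\prod_{A\in\mathcal P}C(\alpha_A),
\end{equation}
summed over the set partitions $\mathcal P$ of $\{1,\ldots,m\}$, where $\alpha_A$ is the sublist indexed by $A$. This remains true for arbitrary signs. Indeed, by Leibniz's rule, each derivative $J_{\alpha_j}$ removes a factor $p_{\alpha_i}$ with $i<j$ and $\alpha_i=-\alpha_j$, and contributes $\alpha_i$.

On the other hand, $M$ is a signed sum over sequences of $m$ moves. By~(\ref{cluster}), the coefficient of each monomial in the $q_k$ in $H(\lambda)\Lambda(s_\lambda)$ is a polynomial in the centres. Sum over the last move by Lemma~\ref{Lmove} and~(\ref{ratio}). The result is again a polynomial in the remaining centres, so we may repeat this to obtain
$$M=\Res\ \prod_{i=1}^m\frac{\exp(V_{\{i\}})}{\alpha_i\,(y_i)_{\alpha_i}}\prod_{|e|\ge2}(1+U_e).$$
Expand the last product as a sum over hypergraphs. The operation $\Res$ factorises over connected components, so~(\ref{expf}) also holds with $C$ replaced by the right hand side of the proposition. The result follows by induction on $m$. \qed

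\section{Grading by genus}
We now restore $\hbar$, treat the $a_i$ as indeterminates, and expand in powers of $\hbar^2$. From~(\ref{Vdef}),
\begin{equation}\label{Vshape}
V_e=\hbar^{2|e|-2}\prod_{i\in e}a_i\times\big(\mbox{a polynomial in $\hbar^2$, the $y_i$ and the $\hbar^2(a_i-k)^2$}\big),
\end{equation}
and $V_{\{i\}}=a_iQ(y_i)+O(\hbar^2)$. With $\mathcal B_s$ the Bernoulli polynomial, put
\begin{equation}\label{Udef}
U_i=\exp\left(V_{\{i\}}-a_iQ(y_i)+\sum_{s\ge1}\frac{\mathcal B_{2s+1}\big(\frac{a_i+1}2\big)}{s(2s+1)}\,\frac{\hbar^{2s}}{y_i^{2s}}\right).
\end{equation}
The sum over $s$ is odd in $a_i$. For every integer $a_i$ it equals $\log(y_i^{a_i}/(y_i)_{a_i})$, by the formula for sums of powers. Since $U_e$ is divisible by $\hbar^{2|e|-2}$, we may write
\begin{equation}\label{Odef}
\Omega=\prod_{i=1}^mU_i\sum_{G\ {\rm connected}}\ \prod_{e\in G}U_e=\sum_{g\ge0}\hbar^{2g+2m-2}\,\Omega_g,\qquad
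\Omega_g=\sum_{\bfd}\Omega_{g,\bfd}(y)\,a_1^{d_1}\cdots a_m^{d_m}.
\end{equation}
The last sum is finite, and each $\Omega_{g,\bfd}$ is a polynomial in the $q_k$, the $y_i^{\pm1}$ and the $(y_i-y_j)^{-1}$. To extract coefficients we always expand $(y_j-y_i)^{-1}=\sum_{s\ge0}y_i^s/y_j^{s+1}$ for $i<j$.

\begin{theorem}\label{Tall}
For all $g\ge0$ and all positive integers $\alpha_1,\ldots,\alpha_m$,
\begin{equation}\label{coef}
\alpha_1\cdots\alpha_m\,C_g(\alpha)=\big[y_1^{\alpha_1-1}\cdots y_m^{\alpha_m-1}\big]\ \Omega_g\big|_{a=\alpha}\ \exp\Big(\sum_i\alpha_iQ(y_i)\Big).
\end{equation}
If $(g,m)\ne(0,2)$, then
\begin{equation}\label{closed}
D_1^2\cdots D_m^2\,\Psi_{g,m}=\sum_{\bfd}D^{\bfd}\big(\Omega_{g,\bfd}(w_1,\ldots,w_m)\,\xi\big).
\end{equation}
\end{theorem}
\proof For nonzero integers $\alpha_i$ with sum $n$, Proposition~\ref{Pres} says that $\alpha_1\cdots\alpha_mC(\alpha)$ is the coefficient of $\prod_iy_i^{-1}$ in $\Omega|_{a=\alpha}\prod_iy_i^{-\alpha_i}e^{\alpha_iQ(y_i)}$, at $\hbar=1$. This series is homogeneous of degree $-n$ if $y_i$ and $\hbar$ have degree $1$ and $q_k$ has degree $1-k$. So $q_{k_1}\cdots q_{k_b}\prod_iy_i^{-1}$ occurs with $\hbar^{2g+2m-2}$ only when~(\ref{RH}) holds. This proves~(\ref{coef}).

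The same argument shows that the right hand side of~(\ref{coef}) vanishes if the $\alpha_i$ are nonzero, one is negative, and $(g,m)\ne(0,2)$. It also vanishes if some $\alpha_i=0$. For $m\ge2$ this is because $a_i$ divides $U_e$ whenever $i\in e$. For $m=1$ we have $\Omega=1$ at $a_1=0$, and $[y_1^{-1}]1=0$.

Finally, work with iterated Laurent series. The residue form of Lagrange's Theorem, applied to one variable at a time, gives
\begin{equation}\label{lag}
\big[x_1^{\alpha_1}\cdots x_m^{\alpha_m}\big]\,f(w)\,\xi=\big[y_1^{\alpha_1-1}\cdots y_m^{\alpha_m-1}\big]\,f(y)\exp\Big(\sum_i\alpha_iQ(y_i)\Big)
\end{equation}
for every $\alpha\in\mathbb Z^m$. Hence the two sides of~(\ref{closed}) have the same coefficients. \qed

To specialise to genus $0$, let $B_e$ be $\partial_eW_e$ with each $w_i$ replaced by $y_i$. Since $h_{k+1-|e|}(y_i:i\in e)=[z^{-1}]\,z^k/\prod_{i\in e}(z-y_i)$, we have
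$$U_e=\hbar^{2|e|-2}B_e\prod_{i\in e}a_i+O(\hbar^{2|e|}).$$
Only hypertrees contribute to the lowest power of $\hbar$ in~(\ref{Odef}), so
\begin{equation}\label{O0}
\Omega_0=\sum_{\frkt}\prod_{i=1}^ma_i^{d_i}\prod_{e\in\frkt}B_e.
\end{equation}
Equations~(\ref{coef}) and~(\ref{O0}) give the number of minimal transitive cycle factorisations of any permutation.

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{Ttree}}
Let $\widetilde\Psi$ be the right hand side of~(\ref{tree}). If $j$ is a leaf of $\frkt$, then $w_j$ occurs in just one factor of the term indexed by $\frkt$, and $D_j$ acts on that factor as $(w_j/T_j)\partial_j$. So~(\ref{closed}) and~(\ref{O0}) show that $D_1^2\cdots D_m^2$ annihilates $\widetilde\Psi-\Psi_{0,m}$. Now $D_i$ is injective on functions that vanish at $w_i=0$, and every $D_j$ preserves this vanishing. By symmetry, it therefore suffices to show that $\widetilde\Psi=0$ at $w_m=0$.

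Terms with $m\in I$ are divisible by $w_m$. A hypertree with $m$ as a leaf arises from a unique hypertree $\frkt'$ on $\{1,\ldots,m-1\}$, either by adding an edge $\{j,m\}$ or by adding $m$ to an edge $e$. Fix $\frkt'$, let $I$ and $d_j$ refer to it, and put $F=\prod_{e\in\frkt'}\partial_{e\cap I}W_e$.

At $w_m=0$ we have $\partial_jW_{\{j,m\}}=T_j/w_j$. Adding the edge $\{j,m\}$ therefore has the effect of replacing $F$ by $\partial_jF$ in the expression indexed by $\frkt'$. For $j\in I$ this is because $D_j^{d_j-1}=D_j^{d_j-2}(w_j/T_j)\partial_j$. For a leaf $j$, the factors $w_j/T_j$ and $T_j/w_j$ cancel and a derivative $\partial_j$ is introduced.

Adding $m$ to $e$ replaces $W_e$ by $W_{e\cup\{m\}}$. In $|e|$ variables we have $\sum_{j\in e}\partial_jh_{k+1-|e|}=kh_{k-|e|}$, and $\sum_{j\in e}\partial_j$ annihilates the logarithm in~(\ref{Wdef}). Hence
$$W_{e\cup\{m\}}\big|_{w_m=0}=-\sum_{j\in e}\partial_jW_e.$$
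Summing over $e$ replaces $F$ by $-\sum_j\partial_jF$. The two kinds of terms cancel, which completes the proof. \qed

\noindent{\bf Proof of Corollary~\ref{CBI}:}\quad
By~(\ref{tree}), $\Psi_{0,3}=W_{\{1,2,3\}}+\sum_i(w_i/T_i)\prod_{j\ne i}\partial_iW_{\{i,j\}}$, where
$$\partial_iW_{\{i,j\}}=\frac{T_i}{w_i-w_j}+\frac{w_j(Q_i-Q_j)}{(w_i-w_j)^2}.$$
Put $\Delta f=\sum_if(w_i)/\prod_{j\ne i}(w_i-w_j)$, so that $W_{\{1,2,3\}}=\Delta(yQ+y^2Q')$. Expand the products. The terms that use the first summand twice add up to $\Delta(yT)=-\Delta(y^2Q')$. The mixed terms add up to
$$-\sum_{i<j}\frac{w_iw_j(Q_i-Q_j)}{(w_i-w_j)(w_i-w_l)(w_j-w_l)}=-\Delta(yQ),$$
where $l$ is the third index. These contributions cancel $W_{\{1,2,3\}}$, and the remaining terms are the stated sum. \qed

\subsection{Proof of Theorem~\ref{Tstruct}}
For a single variable, let $\Theta_{-1}=w\,\FF[w]$ and $\Theta_d=D^{d+1}\Theta_{-1}$. Then $\Theta_0=(w/T)\,\FF[w]$ contains $\Theta_{-1}$, so the spaces $\Theta_d$ increase. Let $\Theta$ be their union. Division by $T$ shows that the $w^s/T$, $1\le s\le r$, form a basis of $\Theta_0/\Theta_{-1}$. Since $D$ is injective, $\Theta$ has the basis
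\begin{equation}\label{basis}
w^s\quad(s\ge1),\qquad D^d(w^s/T)\quad(d\ge0,\ 1\le s\le r).
\end{equation}
Elements of $\Theta_d$ have denominator dividing $T^{2d+1}$. We must show that
\begin{equation}\label{goal}
\Psi_{g,m}\in\sum_{|\bfd|\le3g-3+m}\Theta_{d_1}\otimes\cdots\otimes\Theta_{d_m}.
\end{equation}
In Steps 1--3 we assume that $\FF$ is algebraically closed and that the zeros of $T$ are simple. At such a zero, $D$ raises the order of a pole by exactly $2$. Put $X=D_1^2\cdots D_m^2\Psi_{g,m}$.

\medskip\noindent{\bf Step 1: $X\in\Theta^{\otimes m}$.}
By~(\ref{closed}), for large $N$ the power series $X\prod_iT_i^N$ is a polynomial divided by a homogeneous polynomial. Comparing homogeneous components shows that it is a polynomial. Hence $X\in(w\,\FF[w,1/T])^{\otimes m}$.

Over the field $\FF'=\FF(w_2,\ldots,w_m)$, equation~(\ref{closed}) has the form $X=\sum_dD_1^d(f_d\,w_1/T_1)$, with $f_d\in\FF'(w_1)$ regular at the zeros of $T$. Replace each $f_d$ by a polynomial that agrees with it to order $2d+1$ at these zeros. The sum changes by an element of $w_1\FF'[w_1,1/T_1]$ with no finite poles, that is, by an element of $\Theta_{-1}\otimes\FF'$. So $X\in\Theta\otimes\FF'$. The same holds for each variable, and the claim follows.

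\medskip\noindent{\bf Step 2: a bound on poles.}
Let $A\subseteq\{1,\ldots,m\}$ be nonempty. For $i\in A$ choose a zero $\rho_i$ of $T$ and substitute $w_i=\rho_i+\delta t_i$. We claim that the pole of $X$ at $\delta=0$ has order at most
\begin{equation}\label{bound}
2(3g-3+m)+5|A|.
\end{equation}

Give $\hbar$ weight $-3$, give $a_i$ weight $2$ for $i\in A$, and give $(y_i-y_j)^{-1}$ weight $1$ for $i,j\in A$. All other generators have weight $0$. We say that a series has weight at most $\omega$ if it is a sum of monomials of weight at most $\omega$.

Each term in the exponent of~(\ref{Udef}) contains $\hbar^{2s}a_i^j$ with $s\ge1$ and $j\le2s+1$. So $U_i$ has weight at most $0$. By~(\ref{Vshape}) and the definition of $K_e$, the series $U_e$ has weight at most $0$ if $e\subseteq A$, and at most $2|e\cap A|-6(|e|-1)$ otherwise.

Let $\bar e$ be the image of $e$ when $A$ is collapsed to a point. In all cases the weight of $U_e$ is at most $-4(|\bar e|-1)$. Indeed, let $j=|e\setminus A|\ge1$. If $e$ meets $A$, the bound is at most $2-6j\le-4j$. If it does not, the bound is $-6(j-1)\le-4(j-1)$.

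A connected hypergraph stays connected when $A$ is collapsed, so $\sum_{e\in G}(|\bar e|-1)\ge m-|A|$. Thus $\Omega$ has weight at most $-4(m-|A|)$, and $\Omega_g$ has weight at most
$$6(g+m-1)-4(m-|A|)=2(3g-3+m)+4|A|.$$
In~(\ref{closed}), the operator $D_i$ raises the order of the pole in $\delta$ by at most $2$ if $i\in A$, and does not raise it otherwise. The factor $\xi$ has a pole of order $|A|$. This proves~(\ref{bound}).

\medskip\noindent{\bf Step 3: the degree.}
For each zero $\rho$ of $T$ and each $d\ge0$, choose a polynomial $f$ that is nonzero at $\rho$ and vanishes to order $2d+1$ at the other zeros. Then $\theta_{\rho,d}=D^d(fw/T)\in\Theta_d$ has a pole of order $2d+1$ at $\rho$, and no other finite pole. For fixed $d$, these $r$ elements are independent modulo $\Theta_{d-1}$. So the $\theta_{\rho,d}$ and the $w^s$, $s\ge1$, form another basis of $\Theta$. Expand $X$ in tensor products of its elements.

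Fix $A$ and the $\rho_i$. Among the tensors that occur in $X$ and have a factor $\theta_{\rho_i,d_i}$ in each position $i\in A$, choose one with $\sum_{i\in A}d_i$ maximal. The monomial $\prod_{i\in A}(w_i-\rho_i)^{-2d_i-1}$ in the Laurent expansion of $X$ arises only from tensors with these same factors in the positions in $A$. Its coefficient is therefore nonzero, and~(\ref{bound}) gives
$$\sum_{i\in A}(d_i-2)\le3g-3+m.$$
By maximality this holds for every tensor that occurs and has factors of this form.

Given such a tensor, take $A$ to be the set of positions with a factor $\theta_{\rho_i,d_i}$, $d_i\ge2$. The operator $D^{-2}$ maps these factors into $\Theta_{d_i-2}$. All other factors lie in $\Theta_2$, and $D^{-2}$ maps them into $\Theta_0$. This proves~(\ref{goal}); if $A$ is empty, we use only $3g-3+m\ge0$.

\medskip\noindent{\bf Step 4: arbitrary $Q$.}
When $q_2,\ldots,q_{r+1}$ are indeterminates, the zeros of $T$ are simple. So $\Psi_{g,m}$ is linearly dependent on a finite set of tensor products of the elements~(\ref{basis}), each lying in the right hand side of~(\ref{goal}). All these series have coefficients in $\mathbb Q[q_2,\ldots,q_{r+1}]$. Linear dependence is expressed by the vanishing of minors, so it persists when the $q_k$ are specialised. The tensor products themselves remain independent as long as $q_{r+1}\ne0$. Hence~(\ref{goal}) holds for every $Q$ and $\FF$.

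\medskip\noindent{\bf Step 5: the exact order.}
Take $A=\{1\}$ in Step 2. The degree of $\Omega_g$ in $a_1$ is at most $3g+m-1$. Equality in the estimates forces $G$ to be the star with centre $1$ and edges of size $2$, and forces each $U_e$ to contribute its leading term. The coefficient of $\hbar^2a_1^3$ in $\log U_1$ is $c(y_1)$, where $c(y)=(Q''(y)+y^{-2})/24$. So
$$[a_1^{3g+m-1}]\,\Omega_g=\frac{c(y_1)^g}{g!}\prod_{j\ge2}a_jB_{\{1,j\}}.$$
At a simple zero $\rho$ of $T$ we have $c(\rho)=-T'(\rho)/(24\rho)\ne0$. Also $(w_j/T_j)B_{\{1,j\}}(\rho,w_j)$ is not constant, so $D_j$ does not annihilate it. By~(\ref{closed}), $X$ has a pole of order $6g+2m-1$ at $w_1=\rho$. Hence $\Psi_{g,m}$ has a pole of order $6g+2m-5$ there. \qed

\noindent{\bf Proof of Corollary~\ref{Cpoly}:}\quad
Take $Q=y^r$ with $r=k-1$. By~(\ref{lag}), the coefficient of $x_i^{\alpha_i}$ in $w_i^{s+1}/T_i$ vanishes unless $s\equiv\alpha_i-1\pmod r$. In that case, with $u=\lfloor s/r\rfloor$, it is
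$$\frac{\alpha_i^{j_i}}{j_i!}\cdot\frac{j_i(j_i-1)\cdots(j_i-u+1)}{\alpha_i^u}.$$
On a residue class, the second factor is a polynomial in $1/\alpha_i$. The result now follows from Theorem~\ref{Tstruct}, since $D_i$ multiplies coefficients by $\alpha_i$. \qed

\subsection{Proof of Theorem~\ref{Tconj}}
The cases $k=2$ and $m\le3$ are proved in~\cite{GJ}. The remaining assertions follow from the next three lemmas. Throughout, $\FF=\mathbb C$, $Q=y^r$ with $r=k-1$, and $P^{(m)}=P_k^{(m)}$. The zeros of $T=1-ry^r$ are simple.

\begin{lemma}
Let $m\ge4$. If $R=D^{3-m}P^{(m)}$ is rational in $w_1,\ldots,w_m$, then Conjecture~\ref{Conj} holds for $(k,m)$.
\end{lemma}
\proof Let $R'$ and $P'$ be the coefficients of $x_2^{\alpha_2}\cdots x_m^{\alpha_m}$ in $R$ and $P^{(m)}$. They are rational power series in $w_1$, and
$$(D_1+\alpha_2+\cdots+\alpha_m)^{m-3}R'=P'.$$
The operator in parentheses raises the order of a pole by $2$ at a zero of $T$, and by $1$ at any other point of $\mathbb C\setminus\{0\}$. It preserves the degree at infinity.

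By Theorem~\ref{Tstruct}, $T_1^{2m-5}P'$ is a polynomial whose degree is bounded independently of $\alpha_2,\ldots,\alpha_m$. The same is therefore true of $T_1R'$. By symmetry, the power series $T_1\cdots T_mR$ has bounded degree in every $w_i$. It is symmetric and divisible by $w_1\cdots w_m$, so $R/\xi$ is a symmetric polynomial. \qed

\begin{lemma}
Let $m\ge5$. If Conjecture~\ref{Conj} holds for $(k,m)$, then it holds for $(k,m-1)$.
\end{lemma}
\proof We first show that, as $w_m\to\infty$,
\begin{equation}\label{infty}
P^{(m)}=-w_m^{k-2}\,DP^{(m-1)}+O(w_m^{k-3}).
\end{equation}
Consider degrees in $w_m$ in~(\ref{tree}). The operator $D_m$ lowers the degree by at least $k-1$, and the other $D_i$ do not raise it. If $m\in e$, then $\partial_{e\cap I}W_e$ has degree at most $k+1-|e|-|e\cap I|$. This is at most $k-2$, with equality only if $e$ has size $2$ and contains a leaf.

If $d=d_m\ge2$, the term has degree at most
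$$-(d-2)(k-1)+(2-k)+d(k-2)=k-d.$$
For $d=2$ equality would force $m=3$, so all these terms are $O(w_m^{k-3})$. If $m$ is a leaf, degree $k-2$ can occur only when its edge is some $\{j,m\}$, and then $\partial_jW_{\{j,m\}}=-w_m^{k-2}+O(w_m^{k-3})$. Adding this edge to a hypertree on $\{1,\ldots,m-1\}$ applies $-w_m^{k-2}D_j$ to its term, to leading order. Summing over $j$ proves~(\ref{infty}).

Now suppose that $P^{(m)}=D^{m-3}(S\xi)$. The leading term of $S\xi$ at $w_m=\infty$ has the form $w_m^sR'$, where $R'=S'\prod_{i<m}w_i/T_i$ and $S'$ is a nonzero symmetric polynomial. Then $P^{(m)}$ has the leading term $w_m^sD^{m-3}R'\ne0$. Since $P^{(m-1)}\ne0$ by Theorem~\ref{Tstruct}, comparison with~(\ref{infty}) gives $s=k-2$ and $P^{(m-1)}=-D^{m-4}R'$. \qed

\begin{lemma}\label{Lfour}
Conjecture~\ref{Conj} is false for $m=4$ and every $k\ge3$.
\end{lemma}
\proof Let $\rho>0$ satisfy $r\rho^r=1$. Near $w=\rho$, take a local coordinate $z$ with $w^r-\log w=\mbox{const}+z^2/2$. Then $D_i=-z_i^{-1}\partial/\partial z_i$. For a Laurent series $f$ in $z_1,\ldots,z_4$ put
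$$\ell(f)=[z_1^{-1}z_2^{-1}z_3^{-1}z_4^{-1}]f+4\,[z_1^{-3}z_2^{-1}z_3^{-1}z_4]f.$$
If $S$ is a symmetric polynomial, then $S\xi=F/(z_1z_2z_3z_4)$ for a symmetric power series $F$. The two coefficients of $D(S\xi)$ that occur in $\ell$ are $-4[z_1^2]F$ and $[z_4^2]F$. So $\ell(D(S\xi))=0$, and it suffices to prove that
\begin{equation}\label{obstruct}
\ell(P^{(4)})=\frac{(k-2)(k+6)}{12\rho^2}.
\end{equation}

Write $W_{\{i,j\}}=\log(z_i-z_j)+\varphi(z_i,z_j)$, with $\varphi$ holomorphic, and put
$$\beta=[z_1z_2]\,\varphi(z_1,z_2),\qquad E_{ij}=\frac{\partial W_{\{i,j\}}}{\partial z_i},\qquad \nu(z)=\frac{dz}{dw}=\sum_{s\ge0}\nu_sz^s.$$
Expand each term of~(\ref{tree}) in the region $|z_1|\ll|z_2|\ll|z_3|\ll|z_4|\ll1$. Then
$$[z_j^{-1}]E_{ij}=\begin{cases}-1&\mbox{if }i<j,\\0&\mbox{if }i>j.\end{cases}$$
Hypertrees with an edge of size at least $3$ give only monomials of total degree at least $-2$. Trees with $1$ as a leaf give no negative powers of $z_1$. Neither kind contributes to $\ell$. There remain one star and six paths.

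The star with centre $1$ gives
$$\frac1{z_1}\frac{\partial}{\partial z_1}\left(\frac{\nu(z_1)^2}{z_1}E_{12}E_{13}E_{14}\right).$$
If $\nu(z_1)^2E_{12}E_{13}E_{14}=\sum_sf_sz_1^s$, this is $\sum_s(s-1)f_sz_1^{s-3}$. So its first coefficient in $\ell$ is $-(2\nu_0\nu_2+\nu_1^2)$, and its second is $-\nu_0^2\beta$.

The path with consecutive vertices $i,1,j,l$ gives
$$\frac{\nu(z_1)\nu(z_j)}{z_1z_j}\,E_{1i}\,\frac{\partial E_{1j}}{\partial z_j}\,E_{jl}.$$
Its pole in $z_1$ is simple, so its second coefficient is $0$. At $z_1=0$ we have $\partial E_{1j}/\partial z_j=z_j^{-2}+\beta+O(z_j)$. So its first coefficient is $\nu_0(\nu_2+\nu_0\beta)$ for the three paths with $j<l$, and $0$ for the other three.

Adding these contributions gives $\ell(P^{(4)})=\nu_0\nu_2-\nu_1^2-\nu_0^2\beta$. Write $w=\rho+\gamma(z+\gamma_2z^2+\gamma_3z^3+\cdots)$. Then $\nu=\gamma^{-1}(1-2\gamma_2z+(4\gamma_2^2-3\gamma_3)z^2+\cdots)$, and so
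$$\ell(P^{(4)})=-\gamma^{-2}(3\gamma_3+\beta).$$

It remains to evaluate the constants. With $u=r\log(w/\rho)$ and $t=\sqrt r\,z$, the equation defining $z$ is $e^u-u-1=t^2/2$. Thus $u=t-t^2/6+t^3/36+\cdots$, and $w=\rho e^{u/r}$ gives
$$\gamma^2=\frac{\rho^2}r,\qquad\gamma_2^2=\frac{(r-3)^2}{36r},\qquad\gamma_3=\frac{r^2-6r+6}{36r}.$$
Since $\varphi=\log\frac{w_1-w_2}{z_1-z_2}-h_{k-1}(w_1,w_2)$,
$$\beta=\gamma_3-\gamma_2^2-\gamma^2\binom k3\rho^{k-3}=-\frac{2r^2-1}{12r}.$$
Hence $3\gamma_3+\beta=-(r-1)(r+7)/(12r)$, which proves~(\ref{obstruct}). \qed

\section{Computational comments}
The right hand side of~(\ref{obstruct}) vanishes at $k=2$, as Hurwitz's formula requires. The smallest failure of the conjecture can also be seen directly in the numbers.

For $k=3$ we have $B_{\{i,j\}}=(y_i-y_j)^{-2}-1$, and $B_e=0$ for larger edges. Take $\alpha=(1,1,1,a)$ with $a$ odd, and put $y=y_4$ and $Y=y^{-2}$. In~(\ref{coef}) and~(\ref{O0}), extract the constant terms in $y_1,y_2,y_3$. The branches at vertex $4$ on a given set of one, two or three vertices then have total weights
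$$t_1=Y-1,\qquad t_2=3Y^2,\qquad t_3=20Y^3+6Y^2+3Y-3.$$
So the number of minimal transitive factorisations into $3$-cycles is
$$\Big(\frac{a+5}2\Big)!\ [y^{a-1}]\,e^{ay^2}\big(t_3+3at_1t_2+a^2t_1^3\big)=\frac{\big(\frac{a+5}2\big)!}{\big(\frac{a-1}2\big)!}\ a^{(a-1)/2}\,(a^2+6a-3).$$
For $a=1$ this is $24$. That agrees with a direct count in the alternating group on four symbols: the first two factors are any two distinct conjugate $3$-cycles, and the third is then determined.

In the notation of Corollary~\ref{Cpoly}, we have $L(1,1,1,a)=(a^2+6a-3)/a$. Conjecture~\ref{Conj} would make this $n=a+3$ times a polynomial in $1/a$. But its value at $a=-3$ is $4$.

Two questions remain open here. The first is to find a bijective proof of Theorem~\ref{Ttree}. The second is to express the Laurent polynomials $L$ as integrals over the moduli space of curves. Their degree bound $3g-3+m$ is the dimension of that space, which suggests an analogue of the ELSV formula for ordinary $k$-cycles.

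\end{document}
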